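\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\Dir}{\mathrm D}
\newcommand{\Neu}{\mathrm N}
\newcommand{\dAW}{d_{\mathrm{AW}}}
\newcommand{\dloc}{d_{\mathrm{loc}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SCI}{SCI}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\theoremstyle{plain}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lemma}[de]{Lemma}
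\newtheorem{theorem}[de]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[de]{Remark}

\title{Computing the resonances of an arbitrary obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The number of successive limits needed to compute the resonances of an arbitrary bounded open obstacle from point values of its characteristic function is determined in every dimension $d\geq2$. In the Attouch-Wets metric it is exactly two for the Dirichlet condition and exactly three for the Neumann condition. For convergence on compact subsets of the lower half plane it is two for both, and one limit suffices under a density condition which every obstacle with continuous boundary satisfies. Error bounds are shown to be possible if, in addition, the size and thickness of the obstacle are known, and impossible if only its size and curvature are known.
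\end{abstract}

\maketitle

\section{Introduction}
This paper settles the following question:
\begin{quote}\emph{How many limits does a universal algorithm need to compute the resonances of the Laplacian in $\R^d\setminus\overline U$, if $U$ is only known to be open and bounded?}
\end{quote}
Ben-Artzi, Marletta and R\"osler \cite{BMR} proved that one limit suffices for the Dirichlet condition when $d=2$ and $\partial U\in\mathcal C^2$. R\"osler and Stepanenko \cite{RS2} extended this to planar obstacles bounded by finitely many Jordan curves of zero area. We remove all assumptions on the boundary, treat every $d\ge2$ and both boundary conditions, and prove matching lower bounds. We also answer the question on error bounds raised in \cite[App.~B]{BMR}.

The upper bounds are constructive, but they concern computability only. No claim is made about efficiency.

\subsection{Resonances}
Let $B_r$ be the open ball of radius $r$ about $0$ in $\R^d$, $d\geq2$. We identify the lower half plane $\C^-$ with $\{-\pi<\arg k<0\}$ and write
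\[
\Phi_k(x)=\frac{\ii}{4}\Big(\frac{k}{2\pi|x|}\Big)^{d/2-1}H^{(1)}_{d/2-1}(k|x|),\qquad h_\ell(z)=z^{1-d/2}H^{(1)}_{\ell+d/2-1}(z).
\]
A function is \emph{outgoing} if outside some ball it equals $\Phi_k*g$ for a compactly supported distribution $g$. For a solution of the Helmholtz equation this means that its spherical harmonic coefficients of degree $\ell$ are multiples of $h_\ell(k|x|)$ near infinity. The letter $b\in\{\Dir,\Neu\}$ denotes the boundary condition.

\begin{de}[Resonance]\label{def:res}
Let $K\subset\R^d$ be compact and $\cO=\R^d\setminus K$. Put $\mathcal Q=H^1_0(\cO)$ if $b=\Dir$ and $\mathcal Q=H^1(\cO)$ if $b=\Neu$. A number $k\in\C^-$ belongs to $\Res_b(K)$ if there is an outgoing $u\neq0$ on $\cO$ such that $\chi u\in\mathcal Q$ for all $\chi\in C_c^\infty(\R^d)$ and
\[
\int_\cO(\nabla u\cdot\nabla\overline w-k^2u\overline w)\,dx=0\quad\text{for all $w\in\mathcal Q$ with bounded support.}
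\]
For a bounded open set $U$ we put $\Res_b(U):=\Res_b(\overline U)$.
\end{de}

This is the usual definition by resonant states \cite[Ch.~4]{DZ}. It agrees with the one in \cite{BMR} wherever the outer Dirichlet-to-Neumann map used there is finite.

The bounded components of $\cO$ are the \emph{cavities} of $K$, and the \emph{hull} $\widehat K$ is the union of $K$ with its cavities. Since $k^2\notin[0,\infty)$, a resonant state $u$ vanishes in the cavities. Together with scaling, this gives
\begin{equation}\label{eq:hull}
\Res_b(\widehat K)=\Res_b(K),\qquad \Res_b(tK)=t^{-1}\Res_b(K)\quad(t>0).
\end{equation}

\subsection{The Solvability Complexity Index}
We recall the framework of \cite{Hansen,BCHNS}. A \emph{computational problem} consists of a primary set $\Omega$, a set $\Lambda$ of evaluations $\Omega\to\C$, a metric space $\mathcal M$ and a problem function $\Xi:\Omega\to\mathcal M$.

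\begin{de}[Algorithms, towers and SCI]
A \emph{general algorithm} is a map $\Gamma:\Omega\to\mathcal M$ together with finite sets $\Lambda_\Gamma(U)\subset\Lambda$, such that $\Gamma(U')=\Gamma(U)$ and $\Lambda_\Gamma(U')=\Lambda_\Gamma(U)$ whenever the evaluations in $\Lambda_\Gamma(U)$ agree on $U$ and $U'$. It is \emph{arithmetic} if it uses finitely many arithmetic operations and comparisons. A \emph{tower of height $p$} is a family of algorithms with
\[
\Xi(U)=\lim_{n_p\to\infty}\cdots\lim_{n_1\to\infty}\Gamma_{n_p,\dots,n_1}(U)\quad\text{for all }U\in\Omega.
\]
The $\SCI$ is the least height of a tower of arithmetic algorithms.
\end{de}

A problem lies in $\Delta_1$ if it has a tower of height one with error at most $2^{-n}$ at stage $n$. If $\mathcal M$ consists of sets, the problem lies in $\Sigma_1$ if it has a tower of height one such that $\Gamma_n(U)$ is contained in a set at distance at most $2^{-n}$ from $\Xi(U)$. Exchanging $\Gamma_n(U)$ and $\Xi(U)$ in this last condition defines $\Pi_1$.

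All our algorithms use rational arithmetic and return finite subsets of $\Q+\ii\Q$. All our lower bounds hold for general algorithms.

\subsection{Setting of the problem and main results}
Fix $d\ge2$.

\emph{(i) \underline{The primary set}.} $\Omega$ is the set of all non-empty bounded open sets $U\subset\R^d$.

\emph{(ii) \underline{The evaluation set}.} $\Lambda=\{U\mapsto\chi_U(x)\,|\,x\in\R^d\}$.

\emph{(iii) \underline{The metric spaces}.} On closed subsets of $\C$ we use
\[
\dAW(Y,Z)=\sum_{n=1}^\infty2^{-n}\sup_{|z|\leq n}\big|\min\{1,\dist(z,Y)\}-\min\{1,\dist(z,Z)\}\big|.
\]
This induces the Attouch-Wets topology used in \cite{BMR,RS2}, and allows for the empty set. One has $Z_n\to Z$ if and only if each point of $Z$ is a limit of points of $Z_n$, and each compact set that misses $Z$ eventually misses $Z_n$. On relatively closed subsets of $\C^-$ we also use
\[
\dloc(Y,Z)=\dAW(Y\cup\R,Z\cup\R),
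\]
which describes the same convergence with only compact subsets of $\C^-$ tested.

\emph{(iv) \underline{The problem function}.} $\Xi=\Res_b$, with the closure in $\C$ taken if the metric is $\dAW$. We omit $\Lambda$ from the notation.

\begin{theorem}[Arbitrary obstacles]\label{th:main}
For every $d\geq2$,
\[
\SCI(\Omega,\Res_\Dir,\dAW)=2\qquad\text{and}\qquad\SCI(\Omega,\Res_\Neu,\dAW)=3.
\]
Moreover, $\SCI(\Omega,\Res_b,\dloc)=2$ for both boundary conditions.
\end{theorem}

To describe when one limit is enough, put
\[
W=H^1(\R^d)\ \text{ if }b=\Dir,\qquad W=\{v\in L^2(\R^d;\C^d)\,|\,\dv v\in L^2\}\ \text{ if }b=\Neu,
\]
with the natural Hilbert norms. Let $V_K$ be the closure in $W$ of $C_c^\infty(\R^d\setminus K)$.

\begin{de}
An obstacle $U$ is \emph{$b$-stable} if every $v\in W$ which vanishes a.e.\ in $U$ belongs to $V_{\overline U}$. It is \emph{sealed} if each cavity of $\overline U$ lies in the hull of a compact subset of $U$.
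\end{de}

An obstacle without cavities is sealed. An obstacle with \emph{continuous boundary}, meaning that it is locally the subgraph of a continuous function, is sealed and stable for both conditions. Every planar obstacle with finitely many components is $\Dir$-stable (see Lemma \ref{lem:examples}).

\begin{theorem}[One limit]\label{th:one}
Let $d\geq2$.
\begin{enumerate}[(i)]
\item One limit suffices to compute $\Res_b$ in $\dloc$ for all $b$-stable obstacles. One limit suffices to compute $\Res_\Dir$ in $\dAW$ for all sealed $\Dir$-stable obstacles.
\item One limit suffices to compute $\Res_\Neu$ in $\dAW$ for all obstacles with H\"older continuous boundary, the exponent and constants being unknown.
\item For the class of connected obstacles, one limit suffices in $\dloc$ if and only if $(d,b)=(2,\Dir)$. In all other cases two limits are needed even for star-shaped obstacles.
\end{enumerate}
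\end{theorem}

Finally, let $\tau:\N\to\N$ be computable, with $\tau(m)\geq m$. We call $U$ \emph{resolved at level $m$} if every open ball of radius $2^{-m}$ centred on $\partial U$ contains a point of $2^{-\tau(m)}\Z^d$ in $U$ and one outside $U$. This bounds the thickness of $U$ and of its complement from below. For example, interior and exterior ball or cone conditions with known constants allow $\tau(m)=m+c$. For $R\in\N$, let $\Omega^b_{R,\tau}$ consist of the $b$-stable $U\subset B_R$ that are resolved at every level.

\begin{theorem}[Error bounds]\label{th:error}
Let $d\geq 2$ and $b\in\{\Dir,\Neu\}$.
\begin{enumerate}[(i)]
\item On $\Omega^b_{R,\tau}$ the problem lies in $\Delta_1$ for $\dloc$ and in $\Sigma_1$ for $\dAW$. On the sealed members of $\Omega^\Dir_{R,\tau}$ the Dirichlet problem lies in $\Delta_1$ for $\dAW$.
\item On the class of smooth obstacles in $B_2$ with principal curvatures in $[-1,1]$, the problem lies in neither $\Sigma_1$ nor $\Pi_1$, for either metric.
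\end{enumerate}
\end{theorem}

\subsection{Discussion}
Theorem \ref{th:one}(i) contains the main theorem of \cite{BMR}. It also covers the obstacles bounded by disjoint Jordan curves considered in \cite{RS2}, with no condition on area (see Remark \ref{rem:RS} on the precise class in that paper). The Neumann problem is outlined in \cite[Sec.~5.2]{BMR} for planar $\mathcal C^2$ obstacles, with a radius and a parametrization of the boundary as additional input. Theorem \ref{th:one}(ii) needs neither. We do not know whether it extends to all continuous boundaries. Finite element convergence for a given sound-hard obstacle is studied in \cite{XGS}, and resonances of potentials in \cite{BMR2}.

Our Dirichlet integral equation is that of Caetano et al.\ \cite{Caetano}, continued to complex $k$. For real $k$, density conditions for the convergence of piecewise constant Galerkin methods are given in \cite{CW}. We treat the Neumann problem in the same way by regarding it as a Dirichlet problem for $-\nabla\dv$. The notion of $\Dir$-stability is classical (cf.\ \cite{AD}), as are perturbations of small capacity \cite{RT} and the resonances of a nearly closed cavity \cite{Beale}.

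That one limit cannot compute the Dirichlet \emph{eigenvalues} of all bounded domains was shown in \cite{RS1}. The two-threshold device in Section \ref{sec:upper} comes from \cite{BCHNS}. Lower bounds by reduction to properties of infinite $0$-$1$ matrices were developed in \cite{BCHNS,CH}; see \cite{CC} for a recent application. Our contribution there is to encode such matrices in obstacles.

\bigskip
\paragraph{\emph{Organization of the paper}}
Section \ref{sec:det} expresses resonances as zeros of a determinant, and Section \ref{sec:matrix} computes these zeros. The algorithms are defined in Section \ref{sec:alg}. Section \ref{sec:lower} contains the lower bounds and Section \ref{sec:error} the error bounds.

\section{Formulas for the resonances}\label{sec:det}
Let $L=-\Delta$ if $b=\Dir$ and $L=-\nabla\dv$ if $b=\Neu$. This is a non-negative self-adjoint Fourier multiplier with form domain $W$. We write $\langle\cdot,\cdot\rangle$ for the pairing that extends the $L^2$ inner product. The dual space $W^*$ has the inner product $(\phi,\psi)_*=\langle(L+1)^{-1}\phi,\psi\rangle$, and
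\[
H^1\subset W\subset L^2\subset W^*\subset H^{-1}
\]
continuously. If $b=\Neu$, these are spaces of vector fields. Mollification converges in $W$ and $W^*$, and multiplication by a bounded Lipschitz function is bounded on both. For compact $K$ put
\[
X_K=\{\phi\in W^*\,|\,\supp\phi\subset K\}.
\]
This is the annihilator of $V_K$, so $X_K^\perp=(L+1)V_K$. By the Hahn-Banach theorem,
\begin{equation}\label{eq:stable}
U\text{ is $b$-stable}\quad\Longleftrightarrow\quad C_c^\infty(U)\text{ is dense in }X_{\overline U}.
\end{equation}

\subsection{The integral equation}
For compactly supported $\phi\in W^*$ define
\[
G(k)\phi=\Phi_k*\phi\quad(b=\Dir),\qquad G(k)\phi=-k^{-2}(\phi+\nabla\Phi_k*\dv\phi)\quad(b=\Neu).
\]
If $b=\Neu$, then $\dv G(k)\phi=\Phi_k*\dv\phi$. In both cases $(L-k^2)G(k)\phi=\phi$, and $G(k)$ is the resolvent of $L$ when $0<\arg k<\pi$. For $k\in\C^-$ we compare $\Phi_k$ with $\Phi_{e^{\ii\pi}k}$. The identity $H^{(1)}_\nu(z)-e^{\ii\pi\nu}H^{(1)}_\nu(e^{\ii\pi}z)=2J_\nu(z)$ gives
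\begin{equation}\label{eq:split}
G(k)\phi=(L-k^2)^{-1}\phi+s_k*\phi,\qquad s_k(x)=\frac{\ii k^{d-2}}{2(2\pi)^{d-1}}\int_{\partial B_1}p(\omega)e^{\ii k\omega\cdot x}\,d\omega,
\end{equation}
where $p=1$ if $b=\Dir$ and $p(\omega)=\omega\omega^{T}$ if $b=\Neu$. Here $(L-k^2)^{-1}$ is the true resolvent, and $s_k$ is entire in $x$. In particular $G(k)\phi$ lies locally in $W$.

Write $X_R:=X_{\overline{B_R}}$ for $R\in\N$. For a closed subspace $X$ of some $X_R$, let
\[
Z(X)=\{k\in\C^-\,|\,\text{some }0\neq\phi\in X\text{ has }\langle G(k)\phi,\psi\rangle=0\text{ for all }\psi\in X\}.
\]

\begin{lemma}\label{lem:IE}
$\Res_b(K)=Z(X_K)$ for every compact $K$.
\end{lemma}
\begin{proof}
The condition on $\phi\in X_K$ says that $v=G(k)\phi$ lies \emph{locally in $V_K$}, that is, $\chi v\in V_K$ for all $\chi\in C_c^\infty(\R^d)$. Note also that an outgoing distribution $u$ on $\R^d$ satisfies $u=\Phi_k*(-\Delta-k^2)u$, because this holds for $\Phi_k*g$ and for compactly supported distributions. We extend functions on $\cO$ by zero. If $b=\Dir$, the maps $u\mapsto(-\Delta-k^2)u$ and $\phi\mapsto G(k)\phi$ are therefore inverse bijections between the two solution spaces.

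Let $b=\Neu$. The gradient on $H^1(\cO)$ is the adjoint of $-\dv$ on $C_c^\infty(\cO)$. Taking adjoints again, a pair $v,u\in L^2(\cO)$ satisfies $v\in V_K$ and $\dv v=u$ if and only if
\begin{equation}\label{eq:green}
\int_\cO(v\cdot\nabla\overline w+u\overline w)\,dx=0\quad\text{for all }w\in H^1(\cO).
\end{equation}
Inserting cutoffs gives the local version of this statement.

Given a resonant state $u$, define $v=-k^{-2}\nabla u$ in $\cO$. By \eqref{eq:green}, $v$ lies locally in $V_K$ and $\dv v=u$. The distribution $\phi=(L-k^2)v=-\nabla u-k^2v$ on $\R^d$ belongs to $X_K$, and $\dv\phi=(-\Delta-k^2)u$. Hence $u=\Phi_k*\dv\phi$, so $\phi\ne0$ and $G(k)\phi=v$.

Conversely, let $0\ne\phi\in X_K$ and let $v=G(k)\phi$ lie locally in $V_K$. Then $u=\dv v$ is outgoing and $\nabla u=-k^2v$ in $\cO$, so \eqref{eq:green} is the equation in Definition \ref{def:res}. If $u$ vanished, so would $v$ and $\phi$.
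\end{proof}

\subsection{The determinant}
Fix $R$. On $W^*$ define $A(k)=(L+1)(L-k^2)^{-1}$. For $\lambda\geq0$ the number $(\lambda-k^2)/(\lambda+1)$ lies on the segment $[-k^2,1]$, whose distance $\delta_k$ from $0$ is positive. By the spectral theorem,
\begin{equation}\label{eq:coercive}
\|A(k)\|\leq\delta_k^{-1},\qquad|(A(k)\phi,\phi)_*|\geq\gamma_k\|\phi\|_*^2,\qquad\gamma_k:=\frac{\delta_k}{\max\{1,|k|^4\}}.
\end{equation}
Thus, if $P=P_X$ is the orthogonal projection onto a closed subspace $X\subset X_R$,
\[
T_X(k):=(PA(k)P+I-P)^{-1}P
\]
is holomorphic on $\C^-$, has range $X$, and has norm at most $\gamma_k^{-1}$.

Let $\chi_R(x)=\prod_i\min\{1,(R+2-|x_i|)_+\}$ and $f_\alpha=(L+1)(\chi_Rx^\alpha)$. If $b=\Neu$, the index $\alpha$ also specifies a coordinate vector multiplying $x^\alpha$. Expand $s_k(x-y)=\sum c_{\alpha\beta}(k)x^\alpha y^\beta$ and set
\begin{equation}\label{eq:S}
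S(k)=\sum_{\alpha,\beta}c_{\alpha\beta}(k)\,(\cdot,f_\beta)_*\,f_\alpha.
\end{equation}
With explicit constants, $\|f_\alpha\|_*\leq C_R^{1+|\alpha|}$ and $|c_{\alpha\beta}(k)|\leq C|k|^{d-2+|\alpha|+|\beta|}/(\alpha!\beta!)$. The series therefore converges in the trace norm $\|\cdot\|_1$, locally uniformly in $k$ and with explicit tail bounds. By \eqref{eq:split},
\begin{equation}\label{eq:form}
\langle G(k)\phi,\psi\rangle=((A(k)+S(k))\phi,\psi)_*\quad\text{for }\phi,\psi\in X_R.
\end{equation}
We define $D_X(k)=\det(I+T_X(k)S(k))$, and recall from \cite[Ch.~3]{Simon} that
\begin{equation}\label{eq:lip}
\begin{aligned}
|\det(I+M)|&\leq e^{\|M\|_1},\\
|\det(I+M)-\det(I+M')|&\leq\|M-M'\|_1\,e^{1+\|M\|_1+\|M'\|_1}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:det}
The function $D_X$ is holomorphic on $\C^-$ and its zero set is $Z(X)$. On compact sets it has explicit bounds independent of $X\subset X_R$. There is $k_R\in\C^-$ with $\inf_X|D_X(k_R)|>0$.
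\end{lemma}
\begin{proof}
One has $(I+T_XS)\phi=0$ if and only if $\phi\in X$ and $P(A+S)\phi=0$. In view of \eqref{eq:form} and \eqref{eq:lip}, only the last claim remains.

Let $k=-\ii\kappa$ with $0<\kappa\leq1$, so that $A(k)\geq I$. If $d\geq3$, then $\|S(k)\|\to0$ as $\kappa\to0$. If $d=2$, then $s_k$ is $\ii$ times a real, even, symmetric kernel, so $S(k)$ is skew-adjoint. In either case $\re(A+S)\geq\frac12$ at some $k_R=-\ii\kappa$. Define $T'$ like $T_X$, with $A+S$ in place of $A$. Then $\|T'\|\leq2$ and $T_X-T'=T'ST_X$, whence $(I-T'S)(I+T_XS)=I$. Thus $|D_X(k_R)|\geq\exp(-2\|S(k_R)\|_1)$.
\end{proof}

\subsection{Approximation procedure}
We write $X_n\to X$ if all these spaces lie in one $X_R$ and $P_{X_n}\to P_X$ strongly. Since $X_K^\perp=(L+1)V_K$, one has $X_n\to X_K$ as soon as
\begin{equation}\label{eq:mosco}
\begin{aligned}
\dist(\phi,X_n)&\to0&&\text{for $\phi$ in a dense subset of }X_K,\\
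\dist((L+1)v,X_n^\perp)&\to0&&\text{for }v\in C_c^\infty(\R^d\setminus K).
\end{aligned}
\end{equation}

\begin{prop}\label{prop:cont}
If $X_n\to X$, then $Z(X_n)\to Z(X)$ in $\dloc$.
\end{prop}
\begin{proof}
The operators $P_{X_n}AP_{X_n}+I-P_{X_n}$ converge strongly and have uniformly bounded inverses. Hence $T_{X_n}(k)\to T_X(k)$ strongly, and $T_{X_n}(k)S(k)\to T_X(k)S(k)$ in trace norm. By Vitali's theorem $D_{X_n}\to D_X$ locally uniformly. As $D_X\not\equiv0$, Hurwitz's theorem applies.
\end{proof}

Let $\cp E$ be the infimum of $\|\zeta\|_{H^1}^2$ over all $\zeta$ equal to $1$ near $E$. It is countably subadditive. Points have capacity zero, and so do line segments if $d\geq3$.

\begin{lemma}\label{lem:cap}
Let the compact set $K\subset\overline{B_R}$ have a resonance in an open set $\mathcal U\subset\C^-$. There is $\eta>0$ such that every compact $K'$ with $K\subset K'\subset\overline{B_R}$ and $\cp(K'\setminus K)\leq\eta$ has a resonance in $\mathcal U$.
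\end{lemma}
\begin{proof}
It suffices to verify \eqref{eq:mosco} for $X_{K_n}$ when $K\subset K_n\subset\overline{B_R}$ and $\cp(K_n\setminus K)\to0$. The first line is trivial. Choose $\zeta_n\to0$ in $H^1$ with $\zeta_n=1$ near $K_n\setminus K$. For $v\in C_c^\infty(\R^d\setminus K)$ we have $(1-\zeta_n)v\in V_{K_n}$, and $(1-\zeta_n)v\to v$ in $H^1$, hence in $W$.
\end{proof}

\subsection{The real axis}
In this subsection $b=\Dir$ and $-\pi\leq\arg k\leq\pi$. Take a real radial $\chi\in C_c^\infty$ equal to $1$ on $B_{2R+1}$, and put
\[
g_k=(1+k^2)\chi\Phi_k-2\nabla\chi\cdot\nabla\Phi_k-(\Delta\chi)\Phi_k.
\]
This function lies in $W^{1,1}$ and depends smoothly on $k\ne0$. Since $(1-\Delta)(\chi\Phi_k)$ is the sum of $g_k$ and the Dirac mass,
\begin{equation}\label{eq:g}
\langle G(k)\phi,\psi\rangle=(\phi+g_k*\phi,\psi)_*\quad\text{for }\phi,\psi\in X_R.
\end{equation}
The map $\phi\mapsto g_k*\phi$ has norm at most $\|g_k\|_{L^1}$. It is compact from $X_R$ to $H^{-1}$, as one sees by approximating $g_k$ in $L^1$ by test functions.

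\begin{lemma}\label{lem:real}
Let $K\subset\overline{B_R}$ be compact, with connected complement.
\begin{enumerate}[(i)]
\item There is $\eps_R>0$ such that no $Z(X)$ with $X\subset X_R$ meets $\{|k|\leq\eps_R\}$.
\item If $\arg k\in\{0,-\pi\}$, the form \eqref{eq:g} has no non-zero null vector on $X_K$.
\item If $X_n\to X_K$, then $Z(X_n)\to\Res_\Dir(K)$ in $\dAW$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The expansions of Hankel functions at $0$ give $\re g_k-g_{\ii|k|}\to0$ in $L^1$ as $k\to0$. For $d=2$, note that the real part of the divergent term $-\frac1{2\pi}\log k$ in $\Phi_k$ depends only on $|k|$. As $g_k$ is even, for small $k$ we obtain
\[
\re\langle G(k)\phi,\phi\rangle\geq\langle(L+|k|^2)^{-1}\phi,\phi\rangle-\tfrac12\|\phi\|_*^2\geq\tfrac12\|\phi\|_*^2.
\]

(ii) For $\arg k=0$ we have $\im\Phi_k=s_k/(2\ii)$. For $\arg k=-\pi$ we have $\Phi_k=\Phi_{|k|}+(-1)^ds_{|k|}$, so $\im\Phi_k=(1+2(-1)^d)s_{|k|}/(2\ii)$. In both cases $\im\langle G(k)\phi,\phi\rangle$ is a non-zero multiple of $\int_{\partial B_1}|\widehat\phi(|k|\omega)|^2d\omega$. For a null vector $\phi$ this integral vanishes. Then $u=G(k)\phi=\Phi_{|k|}*\phi$ has zero far field. By Rellich's lemma and unique continuation, $u=0$ outside $K$. As $u$ lies locally in $V_K$, we get $u=0$ and $\phi=0$.

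(iii) By Proposition \ref{prop:cont} we need only exclude that $k_n\in Z(X_n)$ tends to a real $k$ along a subsequence. By (i), $k\ne0$. Choose unit vectors $\phi_n=-P_{X_n}(g_{k_n}*\phi_n)$. By compactness a subsequence converges in norm to a unit vector $\phi=-P_{X_K}(g_k*\phi)$. This contradicts (ii).
\end{proof}

\section{Matrix elements and zeros of the determinant}\label{sec:matrix}
An \emph{$m$-cube} is a closed cube $2^{-m}(j+[0,1]^d)$ with $j\in\Z^d$. A function or field is \emph{elementary} if it has compact support and, for some $m$, is a polynomial over $\Q+\ii\Q$ on the interior of each $m$-cube. Let $\mathcal E\subset W^*$ be the countable set of all $f+(L+1)v$ with $f,v$ elementary and $v$ continuous. It contains the $f_\alpha$. We call a number \emph{computable} from given data if a finite rational procedure approximates it to any prescribed accuracy.

\begin{lemma}\label{lem:elements}
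For $\phi,\psi\in\mathcal E$ and rational $k\in\C^-$, the inner products in $W^*$ between $\phi$, $\psi$, $A(k)\phi$ and $A(k)\psi$ are computable.
\end{lemma}
\begin{proof}
Elements of $\mathcal E$ have the form $f+\dv g$ if $b=\Dir$, and $f+\nabla g$ if $b=\Neu$, with $f,g$ elementary. Each inner product is therefore a finite sum of integrals $\int\mu\,\widehat f\,\overline{\widehat g}\,d\xi$, where $f,g$ are elementary and $\mu$ is a rational function with a known bound on $\R^d$. On a cube $Q$, quadrature applies to this explicit smooth integrand. The remainder is controlled by the Cauchy-Schwarz inequality and Plancherel's identity $\int_{\R^d\setminus Q}|\widehat f|^2=\|f\|_{L^2}^2-\int_Q|\widehat f|^2$.
\end{proof}

\begin{de}
A finite set $Y\subset\C^-$ is an \emph{$m$-picture} of $Z\subset\C^-$ if every point of $Y$ is within $1/m$ of $Z$, and every point of $Z\cap Q_m$ is within $1/m$ of $Y$. Here $Q_m=\{|k|\leq m,\ \im k\leq-1/m\}$.
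\end{de}

In this case $\dloc(Y,Z)\leq1/m+2^{1-m}$. Moreover, $m$-pictures of sets $Z_m$ converge in $\dAW$ to $\overline Z$ whenever $\overline{Z_m}$ does and $Z\subset\C^-$.

\begin{prop}\label{prop:zeros}
Suppose that $R$ is given and that a closed subspace $X\subset X_R$ is specified by either
\begin{enumerate}[(a)]
\item a finite basis in $\mathcal E$, or
\item enumerations of two subsets of $\mathcal E$ with closed spans $X$ and $X^\perp$.
\end{enumerate}
Then an $m$-picture of $Z(X)$ can be found in finitely many rational operations.
\end{prop}
\begin{proof}
Let $k$ be rational and $f\in\mathcal E$. We first approximate $T_X(k)f$ by an element of $\mathcal E$ to within a given $\eps$. In case (a) this is an invertible linear system with computable entries. In case (b), search through rational combinations $\phi$ of the first family and $\psi$ of the second until Lemma \ref{lem:elements} verifies
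\[
\|A(k)\phi-f-\psi\|_*<\gamma_k\eps.
\]
The search ends because $A(k)T_X(k)f-f\in X^\perp$. Applying $T_X(k)$ to the residual gives $\|\phi-T_X(k)f\|_*<\eps$.

Now truncate \eqref{eq:S} and replace the vectors $T_X(k)f_\alpha$ by such approximations. This yields a finite determinant with computable entries, and \eqref{eq:lip} bounds the error. So $D_X(k)$ is computable. Lemma \ref{lem:det} and Cauchy's estimate provide explicit local Lipschitz constants for $D_X$.

Consider the finite covers of $Q_m$ by rational squares of diameter less than $1/m$ with closures in $\C^-$. Search through these covers, and through ever finer samplings of their edges, until $D_X\ne0$ has been verified on all edges of one cover. This search ends because the zeros of $D_X$ are discrete. Finitely many approximate values then determine the winding number of $D_X$ around each square. Return the centres of the squares where it is non-zero.
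\end{proof}

\section{The algorithms}\label{sec:alg}
For a finite union $F$ of $m$-cubes, let $X^m(F)$ be the space of functions (or fields) that vanish outside $F$ and are constant on the interior of each $3m$-cube.

\begin{lemma}\label{lem:galerkin}
Let $K$ be compact and let $F_m$ be uniformly bounded unions of $m$-cubes. Assume that every compact subset of $\R^d\setminus K$ eventually misses $F_m$. Then $X^m(F_m)\to X_K$ under either of the following conditions.
\begin{enumerate}[(a)]
\item $F_m$ eventually contains the $2^{-m-1}$-neighbourhood of $K$.
\item For some open $U'\subset K$, the space $C_c^\infty(U')$ is dense in $X_K$, and every compact subset of $U'$ eventually lies in $F_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
The second line of \eqref{eq:mosco} is immediate. In case (b), the first follows by averaging $\phi\in C_c^\infty(U')$ over $3m$-cubes. In case (a), let $\phi_m$ be the mollification of $\phi\in X_K$ at scale $2^{-m-1}$. Then $\phi_m\to\phi$ in $W^*$, $\supp\phi_m\subset F_m$, and $\|\nabla\phi_m\|_{L^2}\leq C4^m\|\phi\|_{H^{-1}}$. By Poincar\'e's inequality on cubes of side $8^{-m}$, the $L^2$ distance from $\phi_m$ to $X^m(F_m)$ is $O(2^{-m})$.
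\end{proof}

Given $U\in\Omega$, let $K_{m,n}$ be the union of the $m$-cubes at distance less than $2^{-m}$ from the finite set $U\cap B_m\cap2^{-n}\Z^d$. Its hull is again a union of $m$-cubes and can be found in finitely many steps. Using Proposition \ref{prop:zeros}(a) with $R=m+d$, define
\begin{align*}
\Gamma_{m,n}(U)&:=\text{the computed $m$-picture of }Z(X^m(K_{m,n})),\\
\widehat\Gamma_{m,n}(U)&:=\text{the computed $m$-picture of }Z(X^m(\widehat K_{m,n})).
\end{align*}
Put $K=\overline U$. The set $K_{m,n}$ lies within $(1+\sqrt d)2^{-m}$ of $K$. So a compact subset of $\R^d\setminus K$ misses $K_{m,n}$ for large $m$ and all $n$. A compact subset of $\R^d\setminus\widehat K$ lies in a closed, connected, unbounded set disjoint from $K$. It therefore misses $\widehat K_{m,n}$ for large $m$ and all $n$. Thus the standing assumptions of Lemma \ref{lem:galerkin} hold in each application below.

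\subsection{Proof of the upper bounds in Theorem \ref{th:main}}\label{sec:upper}
For fixed $m$, the sets $K_{m,n}$ increase with $n$ and are eventually equal to some $K_m$. Hence $\Gamma_{m,n}(U)$ and $\widehat\Gamma_{m,n}(U)$ are eventually equal to some $\Gamma_m(U)$ and $\widehat\Gamma_m(U)$.

Once $U\subset B_m$, the set $K_m$ contains the $2^{-m-1}$-neighbourhood of $K$, because dyadic points are dense in $U$. Since $\partial\widehat K\subset K$, the set $\widehat K_m$ contains that of $\widehat K$. Lemma \ref{lem:galerkin}(a), Proposition \ref{prop:cont} and Lemma \ref{lem:IE} give $\Gamma_m(U)\to\Res_b(U)$ in $\dloc$. If $b=\Dir$, Lemma \ref{lem:real}(iii) and \eqref{eq:hull} give $\widehat\Gamma_m(U)\to\Res_\Dir(U)$ in $\dAW$.

For $b=\Neu$, a third limit removes spurious points near $\R$. Consider the finitely many $z\in j^{-1}(\Z+\ii\Z)$ with $|z|\leq j$ and $\im z\leq-4/j$. Include $z$ in $\Gamma_{j,m,n}(U)$ if there is $l\leq m$ with
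\[
\dist(z,\Gamma_{l,n}(U))<1/j\quad\text{and}\quad\dist(z,\Gamma_{l',n}(U))\leq2/j\ \text{ for }l\leq l'\leq m.
\]
The output is eventually constant in $n$. The numbers $\min\{3/j,\dist(z,\Gamma_l(U))\}$ converge to $\min\{3/j,\dist(z,\Res_\Neu(U))\}$. They cannot be both below $1/j$ and above $2/j$ infinitely often, so the output is next eventually constant in $m$. Its final value contains $z$ if $\dist(z,\Res_\Neu(U))<1/j$, and omits $z$ if this distance exceeds $2/j$. As $j\to\infty$, these sets converge to $\overline{\Res_\Neu(U)}$ in $\dAW$. \qed

\subsection{Proof of Theorem \ref{th:one}(i)}
Every compact subset of $U$ eventually lies in $K_{m,m}$. If $U$ is $b$-stable, then \eqref{eq:stable}, Lemma \ref{lem:galerkin}(b) and Proposition \ref{prop:cont} give $\Gamma_{m,m}(U)\to\Res_b(U)$ in $\dloc$.

Now let $U$ be sealed and $\Dir$-stable, and let $U'$ be the union of $U$ with the cavities of $K$. If $v\in H^1(\R^d)$ vanishes a.e.\ in $U'$, then $v\in H^1_0(\R^d\setminus K)$ and $v$ vanishes in the cavities. Hence $v\in V_{\widehat K}$, and so
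\begin{equation}\label{eq:hulldense}
C_c^\infty(U')\text{ is dense in }X_{\widehat K}.
\end{equation}
A compact subset of $U'$ meets only finitely many cavities. It thus lies in the hull of a compact subset of $U$, and hence eventually in $\widehat K_{m,m}$. Lemmas \ref{lem:galerkin}(b) and \ref{lem:real}(iii) give $\widehat\Gamma_{m,m}(U)\to\Res_\Dir(U)$ in $\dAW$. \qed

\medskip
This proof does not depend on the sampled values on $\partial U$. It applies equally if $\chi_{\overline U}$ is sampled, as in \cite{RS2}.

\begin{lemma}\label{lem:examples}
An obstacle with continuous boundary is sealed, $\Dir$-stable and $\Neu$-stable. A planar obstacle with finitely many components is $\Dir$-stable. A planar obstacle $U=\operatorname{int}\overline U$ bounded by finitely many disjoint Jordan curves is also sealed.
\end{lemma}
\begin{proof}
Let $\partial U$ be continuous and let $v\in W$ vanish in $U$. By a partition of unity, it suffices to treat $v$ with compact support in a chart where $U=\{x_d<f(x')\}$. Small translates of $v$ in the direction $e_d$ have compact support in $\R^d\setminus\overline U$ and tend to $v$. Mollifying them shows $v\in V_{\overline U}$.

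Let $U\subset\R^2$ have finitely many components and let $v\in H^1(\R^2)$ vanish a.e.\ in $U$. Its quasi-continuous representative vanishes quasi-everywhere (q.e.) in $U$ and is finely continuous q.e.\ \cite[Ch.~6]{AH}. A connected planar set with more than one point is non-thin at every point of its closure \cite[Th.~3.8.3]{Ransford}. Each point of $\overline U$ is in the closure of a component, so $v=0$ q.e.\ on $\overline U$. This is equivalent to $v\in V_{\overline U}$ by \cite[Th.~9.1.3]{AH}.

For continuous boundaries and for Jordan curves, each boundary point is a limit of points of $\R^d\setminus\overline U$ and has a neighbourhood whose intersection with that set is connected. (For Jordan curves this follows from the Schoenflies theorem.) So the closure of a cavity $C$ is relatively open in $\R^d\setminus U$. For small $t>0$, the compact set $\{\dist(\cdot,C)=t\}$ lies in $U$, and its hull contains $C$.
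\end{proof}

\section{Lower bounds}\label{sec:lower}
We first note that the unit ball has a resonance $k_0$, since the zeros of $h_\ell$ (for $b=\Dir$) and of $h_\ell'$ (for $b=\Neu$) in $\C^-$ are resonances.

For odd $d$, both $h_1$ and $h_1'$ are $e^{\ii z}$ times polynomials in $1/z$ which are not monomials. Their zeros lie in $\C^-$ by self-adjointness and Rellich's lemma. For even $d$ the order $\nu$ is an integer, and $H_\nu^{(1)}(e^{-\ii\pi}z)=(-1)^\nu(2H^{(1)}_\nu(z)+H^{(2)}_\nu(z))$. By Hankel's asymptotics \cite[\S\S10.11, 10.17]{DLMF}, $h_0(e^{-\ii\pi}z)$ and $h_0'(e^{-\ii\pi}z)$ are non-vanishing multiples of $2e^{\ii(z-c)}\pm e^{-\ii(z-c)}+o(1)$ as $\re z\to\infty$ in horizontal strips, with $c$ real. So both have zeros near $\im z=\frac12\log2$. For even $d$ we choose $k_0$ with a radial resonant state.

The set $\Res_b(B_1)$ is discrete in $\C^-$. By \eqref{eq:hull} we can fix $\rho\in(1,2)$, avoiding only countably many values, such that
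\begin{equation}\label{eq:rho}
k_0\in\Res_b(B_1)\setminus\Res_b(B_\rho),\qquad k_0/\rho\in\Res_b(B_\rho)\setminus\Res_b(B_1).
\end{equation}
Fix open discs $\mathcal U\Subset\mathcal U'\Subset\C^-\setminus\Res_b(B_\rho)$ centred at $k_0$.

\subsection{One limit is not enough}
Let $K$ be compact with $\overline{B_1}\subset K\subset\overline{B_\rho}$. If $(d,b)\ne(2,\Neu)$, its \emph{size} is $\cp(K\setminus\overline{B_1})$. If $(d,b)=(2,\Neu)$, its size is the length of the closure of $\{x/|x|:x\in K\setminus\overline{B_1}\}$.

\begin{lemma}\label{lem:size}
There is $\eta>0$ such that every such $K$ of size less than $\eta$ has a resonance in $\mathcal U$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:cap}, only $(d,b)=(2,\Neu)$ remains. Let $\phi\in X_{\overline{B_1}}$ correspond to the radial state in Lemma \ref{lem:IE}. Then $v=G(k_0)\phi$ is a radial vector field, and $v$ and $\dv v$ are locally bounded.

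Let the sizes of $K_n$ tend to $0$. Choose smooth functions $e_n$ of the angle which equal $1$ near the closed set of directions of $K_n$ and tend to $0$ in $L^2(\partial B_1)$. Let $\zeta\in C_c^\infty(\R^2\setminus\{0\})$ be radial and equal to $1$ near $\{1\leq|x|\leq2\}$. Put $w_n=e_n\zeta v$. Since $v$ is radial, $\dv w_n=e_n\dv(\zeta v)$, so $w_n\to0$ in $W$. Also $v-w_n$ lies locally in $V_{K_n}$. Hence
\[
|\langle G(k_0)\phi,\psi\rangle|\leq\|w_n\|_W\|\psi\|_*\quad\text{for }\psi\in X_n:=X_{K_n},
\]
which gives $(I+T_{X_n}(k_0)S(k_0))\phi\to0$. A rank one perturbation of norm $o(1)$ therefore makes this operator singular, and $D_{X_n}(k_0)\to0$ by \eqref{eq:lip}. By Lemma \ref{lem:det}, a subsequence of $D_{X_n}$ converges locally uniformly to a function that vanishes at $k_0$ but not identically. By Hurwitz's theorem its terms eventually have a zero in $\mathcal U$. This excludes a sequence of counterexamples.
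\end{proof}

\begin{prop}\label{prop:two}
No sequence of general algorithms converges to $\Res_b$ in $\dloc$ on $\Omega$. If $(d,b)\neq(2,\Dir)$, none does so on the star-shaped obstacles.
\end{prop}
\begin{proof}
If $(d,b)=(2,\Dir)$, put $I_x=J_x=\{x\}$. Otherwise put $I_x=[0,x]$ and $J_x=\{tx\,|\,t\geq1\}$. An open subset of $B_\rho$ is \emph{small} if it is the union of $B_1$ with finitely many sets $I_x+B_\eps$ and its closure has size less than $\eta$. It is \emph{large} if it is $B_\rho$ with finitely many $J_x$, $x\notin B_1$, removed. Small sets have a resonance in $\mathcal U$. Large sets have closure $\overline{B_\rho}$, and so have no resonance in $\overline{\mathcal U'}$. Unless $(d,b)=(2,\Dir)$, all these sets are star-shaped about $0$.

Suppose that $\Gamma_n$ converges as in the statement. Start with $U_1=B_1$ and $U_1'=B_\rho$. Given a small $U_j$ inside a large $U_j'$, proceed in two steps.

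First choose $n\geq j$ such that $\Gamma_n(U_j)$ meets $\mathcal U$. For each point $x\notin U_j$ sampled in this computation, remove $J_x$ from $U_j'$. The result is a large set $U_{j+1}'\supset U_j$.

Then choose $n'\geq j$ such that $\Gamma_{n'}(U'_{j+1})$ misses $\mathcal U'$. For each point $x\in U'_{j+1}$ sampled in this computation, add $I_x+B_\eps$ to $U_j$. For sufficiently small $\eps$, the result is a small set $U_{j+1}\subset U_{j+1}'$.

The obstacle $U=\bigcup_jU_j$ belongs to the class in question, and $U_j\subset U\subset U_j'$ for all $j$. It therefore reproduces the samples of every computation above. So $\Gamma_n(U)$ meets $\mathcal U$ infinitely often and misses $\mathcal U'$ infinitely often, and cannot converge.
\end{proof}

The map $Z\mapsto Z\cap\C^-$ is continuous from $\dAW$ to $\dloc$, so this lower bound holds for $\dAW$ too. Together with Section \ref{sec:alg}, it proves Theorem \ref{th:one}(iii) and all of Theorem \ref{th:main} except $\SCI(\Omega,\Res_\Neu,\dAW)\geq3$.

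\subsection{Two limits are not enough for the Neumann problem}
Let $b=\Neu$. We shall see that well separated balls have no resonances near $0$, while balls accumulating on a Helmholtz resonator do.

Let $K\subset B_{1/2}$ be compact, and let $\pi_\ell$ project onto the spherical harmonics of degree $\ell$. On $H^1(B_1\setminus K)$ consider the form
\[
q_k(u,w)=\int_{B_1\setminus K}(\nabla u\cdot\nabla\overline w-k^2u\overline w)\,dx+\sum_{\ell\geq0}m_\ell(k)\langle\pi_\ell u,w\rangle_{L^2(\partial B_1)},
\]
where, with $\nu=\ell+d/2-1$,
\[
m_\ell(k)=-\frac{kh_\ell'(k)}{h_\ell(k)}=\ell+d-2-r_\nu(k),\qquad r_\nu(k)=\frac{kH^{(1)}_{\nu-1}(k)}{H^{(1)}_\nu(k)}.
\]
For $\ell=0,1$ the expansions at $0$ give $r_\nu(k)\to0$. The Bessel recurrence gives $r_{\nu+1}=k^2/(2\nu-r_\nu)$. By induction, there are $\delta\in(0,\frac12)$ and $c>0$ such that for $0<|k|\leq\delta$, $|\arg k|\leq\pi$ and all $\ell$,
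\begin{equation}\label{eq:m}
h_\ell(k)\neq0,\qquad|r_\nu(k)|\leq\tfrac12,\qquad|m_0(k)|\geq c/\big|\log|k|\big|.
\end{equation}
For these $k$, the null vectors of $q_k$ are exactly the restrictions of outgoing solutions of the Neumann problem.

Call a compact set \emph{sparse} if, apart from the point $0$, it is a union of closed balls that accumulate at most at $0$ and whose concentric doubles are disjoint subsets of $B_{1/2}\setminus\{0\}$.

\begin{lemma}\label{lem:sparse}
If $\delta$ is small enough, no sparse set has a resonance with $|k|\leq\delta$.
\end{lemma}
\begin{proof}
All constants depend only on $d$. Let $u$ be a null vector of $q_k$, let $u_0$ be its mean over $\partial B_1$, and put $w=u-u_0$. Extend $u$ into each ball from the annulus between that ball and its double, using a rescaled extension operator that preserves constants. The annuli are disjoint and the point $0$ is removable for $H^1$. So the extension lies in $H^1(B_1)$ and its gradient has norm at most $C\|\nabla u\|$. Poincar\'e's inequality gives $\|w\|\leq C\|\nabla u\|$, with norms in $L^2(B_1\setminus K)$.

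By \eqref{eq:m}, $\re m_\ell>0$ for $\ell\geq1$. Hence $\re q_k(u,w)=0$ yields
\[
\|w\|^2\leq C\|\nabla u\|^2\leq C|k|^2(|u_0|+\|w\|)\|w\|,
\]
and $\|w\|\leq C|k|^2|u_0|$ for small $k$. Next, $q_k(u,1)=0$ yields $|m_0(k)||u_0|\leq C|k|^2|u_0|$. For small $k$, \eqref{eq:m} forces $u_0=0$, and then $u=0$.
\end{proof}

Fix such a $\delta$. A \emph{punctured sphere} is a sphere with an open cap removed. A subset of $B_{1/2}$ is \emph{tame} if it is a finite union of closed balls and punctured spheres, where the balls and the complete spheres are pairwise disjoint. A tame set $K$ has connected complement. Also $H^1(B_1\setminus K)$ embeds compactly in $L^2$, because completing the spheres cuts $B_1\setminus K$ into finitely many smooth domains. The next lemma is a version of the resonator effect in \cite{Beale}.

\begin{lemma}\label{lem:resonator}
Let $K_1,\dots,K_p$ be tame, and let the open ball $B\subset B_{1/2}$ miss all their balls and complete spheres. There is a union $C\subset B$ of two concentric punctured spheres such that every $K_i\cup C$ has a resonance with $|k|<\delta/2$.
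\end{lemma}
\begin{proof}
When the cap removed from a sphere shrinks to a point, the $H^1$ spaces of the complement increase. Their union is dense in the space for the complete sphere. Indeed, bounded functions are dense in $H^1$, and they can be cut off near a point at arbitrarily small cost.

Take two concentric spheres in $B$. Puncture the inner one, and consider the cavity bounded by the complete outer one. It is connected, so its second Neumann eigenvalue $k_*^2$ is positive. By the density just noted and the min-max principle, we can make the puncture so small that $0<k_*<\delta/2$.

Let $C_t$ be obtained by also removing a cap of radius $t\geq0$ from the outer sphere. Fix $i$ and let $\mathcal H_t=H^1(B_1\setminus(K_i\cup C_t))\subset\mathcal H_0$. Equip $\mathcal H_0$ with the equivalent norm whose square is
\[
\|u\|_{H^1}^2+\sum_\ell(\ell+d-2)\|\pi_\ell u\|_{L^2(\partial B_1)}^2.
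\]
By \eqref{eq:m}, the form $q_k$ is represented on $\mathcal H_0$ by $I+M(k)$, with $M$ compact and holomorphic near $k_*$. This operator is singular at $k_*$, as the cavity eigenfunction extended by zero shows. It is invertible for $\im k>0$ by self-adjointness. By analytic Fredholm theory it is invertible on a small circle about $k_*$ inside $\{\re k>0,\ |k|<\delta/2\}$.

The projections $P_t$ onto $\mathcal H_t$ tend strongly to $I$ as $t\to0$. So $P_tM(k)P_t\to M(k)$ in norm, uniformly on the closed disc. For all small $t>0$, the operator $I+P_tM(k)P_t$ must be singular at some point $k_t$ of the disc. Otherwise, along a sequence $t\to0$, the maximum principle would bound its inverse at $k_*$, and $I+M(k_*)$ would be invertible.

Self-adjointness excludes $\im k_t>0$. Rellich's uniqueness theorem excludes $k_t\in\R$, since $K_i\cup C_t$ has connected complement. Thus $k_t$ is a resonance. Take $C=C_t$ with $t$ small enough for all $i$.
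\end{proof}

\begin{proof}[Proof that $\SCI(\Omega,\Res_\Neu,\dAW)\geq3$]
Choose open balls $B^{(i)}$, $i\geq0$, which converge to $0$ and have disjoint closures in $B_{1/2}\setminus\{0\}$. Let $E_0$ be a closed ball whose double lies in $B^{(0)}$. We construct compact \emph{pieces} $C_i,F_{ij}\subset B^{(i)}$ for $i,j\geq1$. They are chosen one at a time, in an order $E_1,E_2,\dots$ in which $C_i$ precedes every $F_{ij}$. With each $E_p$ we choose $\eta_p>0$, starting from $\eta_0=1$, and we require
\begin{equation}\label{eq:budget}
\cp E_p\leq2^{-p}\min\{\eta_0,\dots,\eta_{p-1}\}.
\end{equation}

If $E_p$ is to be $C_i$, take a ball $B\subset B^{(i)}$ small enough to ensure \eqref{eq:budget}. Apply Lemma \ref{lem:resonator} to all unions of earlier pieces to obtain $C_i$. Each of the finitely many unions $K$ of $C_i$ with earlier pieces then has a resonance in $\{|k|<\delta/2\}$. Choose $\eta_p$ so that Lemma \ref{lem:cap} preserves this property for all these $K$.

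If $E_p$ is to be $F_{ij}$, take a finite union of closed balls at Hausdorff distance less than $1/j$ from $C_i$. Their closed doubles are to lie in $B^{(i)}$ and to avoid one another, all earlier doubles, and the two complete spheres of $C_i$. This is possible because the earlier doubles have positive distance from those spheres. Small radii ensure \eqref{eq:budget}. Put $\eta_p=1$. In both cases all finite unions of pieces remain tame.

For $a\in\{0,1\}^{\N\times\N}$ define
\[
U_a=\operatorname{int}E_0\cup\bigcup_{a_{ij}=1}\operatorname{int}F_{ij}\in\Omega.
\]
Apart from the point $0$, its closure consists of $E_0$, the $F_{ij}$ with $a_{ij}=1$, and those $C_i$ for which row $i$ of $a$ contains infinitely many ones. Let $\mathcal P$ be the set of $a$ with only finitely many ones in every row.

If $a\in\mathcal P$, then $\overline{U_a}$ is sparse and has no resonance with $|k|\leq\delta$. If $a\notin\mathcal P$, then $\overline{U_a}$ contains some $C_i=E_p$. Let $K$ be the union of its pieces of index at most $p$. By \eqref{eq:budget}, $\cp(\overline{U_a}\setminus K)\leq\eta_p$, so $U_a$ has a resonance with $|k|<\delta/2$. Consequently $\mathcal P$ is the preimage, under $a\mapsto\overline{\Res_\Neu(U_a)}$, of the $\dAW$-open set
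\[
\big\{Z\,\big|\,Z\cap\{|k|\leq\delta/2\}=\emptyset\big\}.
\]

Each value $\chi_{U_a}(x)$ depends on at most one entry of $a$. So every general algorithm is a continuous function of $a$ in the product topology. A tower of height two would exhibit $a\mapsto\overline{\Res_\Neu(U_a)}$ as an iterated double limit of continuous maps. Under such a map, preimages of open sets are $\boldsymbol\Sigma^0_3$, that is, $G_{\delta\sigma}$ \cite[Sec.~24.A]{Kechris}. But $\mathcal P$ is $\boldsymbol\Pi^0_3$-complete and hence not $\boldsymbol\Sigma^0_3$ \cite[Sec.~23.A]{Kechris}. This contradiction completes the proof of Theorem \ref{th:main}.
\end{proof}

\begin{remark}[Components of $U$ and of $\overline U$]\label{rem:RS}
For $(d,b)=(2,\Dir)$ it is the components of $U$ that have to be finite in number. To see this, take disjoint closed discs in $\overline{B_\rho}\setminus\overline{B_1}$ of total capacity less than the $\eta$ of Lemma \ref{lem:size}. Arrange them in finite families, the $j$-th touching $\partial B_\rho$ at a $1/j$-dense set of points. For $a\in\{0,1\}^\N$, let $U_a$ consist of $B_1$ and the open discs of the families with $a_j=1$.

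If $a$ has finitely many ones, then $U_a$ has a resonance in $\mathcal U$. Otherwise $\overline{U_a}$ has hull $\overline{B_\rho}$, and no resonance in $\mathcal U'$. So $a\mapsto\Res_\Dir(U_a)$ is nowhere continuous, and by Baire's theorem one limit does not suffice. The same holds for programs that sample $\chi_{\overline U}$: they can only ever query countably many points, and $\rho$ can be chosen so that none lies on $\partial B_\rho$.

Yet each $\overline{U_a}$ has finitely many components, and the components of its boundary are path-connected and of zero area. The class in \cite[Sec.~2.2]{RS2} (arXiv version) should therefore be read as also requiring the interior to have finitely many components, as the Mosco convergence theorem of \cite{RS1} does.
\end{remark}

\section{Error bounds}\label{sec:error}
Consider an $m$-cube and the points of $2^{-\tau(m)}\Z^d$ at distance less than $2^{-m}$ from it. Call the cube \emph{black} if all these points lie in $U$, and \emph{white} if none does. An integer $R$ is \emph{valid} for $U$ if
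\begin{itemize}
\item no dyadic point of $U$ lies outside $B_R$, and
\item for $m\geq R$, all dyadic points of black $m$-cubes lie in $U$, and no dyadic point of a white $m$-cube does.
\end{itemize}
If $U$ is resolved at level $m$, then black and white $m$-cubes miss $\partial U$, so they lie in $U$ and in $\R^d\setminus\overline U$ respectively. Hence $R$ is valid whenever $U\subset B_R$ and $U$ is resolved at all levels $m\geq R$.

\begin{prop}\label{prop:certified}
If $U$ is $b$-stable and a valid $R$ is given, then for each $n$ an $n$-picture of $\Res_b(U)$ can be found from finitely many samples and rational operations.
\end{prop}
\begin{proof}
Let $K=\overline U\subset\overline{B_R}$ and consider only levels $m\geq R$. Black cubes lie in $K$, and for large $m$ the black $m$-cubes cover any given compact subset of $U$. By \eqref{eq:stable}, their characteristic functions have closed span $X_K$. (For $b=\Neu$, multiply by the coordinate vectors, here and below.)

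White cubes miss $U$, so the interior of a union of white cubes misses $K$. Thus the piecewise multilinear nodal functions $v$ supported in $2^d$ white $m$-cubes belong to $V_K$. For large $m$ their span contains the nodal interpolant of any given element of $C_c^\infty(\R^d\setminus K)$, and these interpolants converge in $H^1$. So the vectors $(L+1)v$ have closed span $X_K^\perp$. Both families can be enumerated from the samples, and Proposition \ref{prop:zeros}(b) applies.
\end{proof}

\subsection{Proof of Theorem \ref{th:one}(ii)}
Take $\tau(m)=m^2$. If $\partial U$ is H\"older continuous with exponent $\alpha$, every small ball of radius $r$ centred on $\partial U$ contains balls of radius $cr^{1/\alpha}$ on both sides of $\partial U$. So $U$ is resolved at all large levels, and a valid integer exists. By Lemma \ref{lem:examples}, $U$ is $\Neu$-stable.

Validity of $R$ is a countable list of tests, each decided by finitely many samples. At stage $n$, find the least $R\leq n$ that passes its first $n$ tests. With this $R$, run Proposition \ref{prop:certified} for pictures of order $1,2,3,\dots$ in turn, and stop after $n$ operations in total. Return the last picture completed, or $\emptyset$ if there is none. Eventually $R$ is the least valid integer. The outputs are then pictures of $\Res_\Neu(U)$ of order tending to infinity, and so converge in $\dAW$. \qed

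\subsection{Proof of Theorem \ref{th:error}}
(i) On $\Omega^b_{R,\tau}$ the integer $R$ is valid. The first two claims follow from Proposition \ref{prop:certified} and the definition of a picture.

Now let $b=\Dir$, let $U$ be sealed, and put $X=X_{\widehat K}$ and $P=P_X$, where $K=\overline U$. The characteristic functions of dyadic cubes inside hulls of finite unions of black cubes have closed span $X$, by \eqref{eq:hulldense}. The nodal functions whose supports are joined to $\R^d\setminus B_{R+1}$ by chains of white cubes, and consist of white cubes, have closed span $V_{\widehat K}$. So $X$ is specified as in Proposition \ref{prop:zeros}(b). It remains to certify a resonance-free strip below the real axis. Put
\[
\sigma(k)=\inf_{\|\phi\|_*=1}\|\phi+P(g_k*P\phi)\|_*.
\]

We claim that $\sigma(k)$ is computable. Write $(g_k*\phi,\psi)_*$, for $\phi,\psi\in X_R$, as a Fourier integral. The part $|\xi|>t$ is at most $t^{-1}\|\nabla g_k\|_{L^1}\|\phi\|_*\|\psi\|_*$. In the part $|\xi|\leq t$, expand $e^{-\ii x\cdot\xi}$ in powers of $x$, with tail bounds as for \eqref{eq:S}. Since $g_k$ is explicit, this approximates $P(g_k*P\,\cdot)$ in norm, to any prescribed accuracy, by a finite sum $\sum c'_{\alpha\beta}(\cdot,Pf_\beta)_*Pf_\alpha$ with computable coefficients. The vectors $Pf_\alpha$ are approximated as in Proposition \ref{prop:zeros}, with $I$ in place of $A(k)$. The claim is thereby reduced to finding the least singular value of a finite matrix.

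Fix a rational $\eps_R$ as in Lemma \ref{lem:real}(i). On $\{\eps_R\leq|k|\leq m,\ -\pi\leq\arg k\leq0\}$, the function $\sigma$ has the computable Lipschitz bound given by $\|\partial_kg_k\|_{L^1}$. It vanishes at resonances. It is positive on the two real segments, by Lemma \ref{lem:real}(ii) and compactness of the convolution. Sampling these segments ever more finely therefore produces $m'\geq m$ such that no resonance has $|k|\leq m$ and $\im k>-1/m'$. An $m'$-picture of $Z(X)=\Res_\Dir(U)$ then has $\dAW$-error at most $1/m+2^{1-m}$.

(ii) Let $\Gamma_n$ converge on the class in question. On the input $B_1$, each $\Gamma_n$ samples finitely many points. So there are radii $1<s_n<t_n<2$ with $t_n\to\rho$ such that the shell $\{s_n<|x|<t_n\}$ contains none of them. The union $U_n$ of $B_1$ and this shell belongs to the class. By \eqref{eq:hull},
\[
\Gamma_n(U_n)=\Gamma_n(B_1)\to\Res_b(B_1),\qquad\Res_b(U_n)=t_n^{-1}\Res_b(B_1)\to\Res_b(B_\rho).
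\]
A $\Sigma_1$ bound would imply $\Res_b(B_1)\subset\Res_b(B_\rho)$, and a $\Pi_1$ bound the reverse inclusion. Both contradict \eqref{eq:rho}. \qed

\begin{thebibliography}{99}
\bibitem{AH} D.~R. Adams and L.~I. Hedberg. \emph{Function Spaces and Potential Theory}. Springer, 1996.
\bibitem{AD} W.~Arendt and D.~Daners. Varying domains: stability of the Dirichlet and the Poisson problem. \emph{Discrete Contin. Dyn. Syst.}, 21:21--39, 2008.
\bibitem{Beale} J.~T. Beale. Scattering frequencies of resonators. \emph{Comm. Pure Appl. Math.}, 26:549--563, 1973.
\bibitem{BCHNS} J.~Ben-Artzi, M.~J. Colbrook, A.~C. Hansen, O.~Nevanlinna and M.~Seidel. Computing spectra -- On the solvability complexity index hierarchy and towers of algorithms. arXiv:1508.03280.
\bibitem{BMR} J.~Ben-Artzi, M.~Marletta and F.~R\"osler. Computing the sound of the sea in a seashell. \emph{Found. Comput. Math.}, 22:697--731, 2022.
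\bibitem{BMR2} J.~Ben-Artzi, M.~Marletta and F.~R\"osler. Computing scattering resonances. \emph{J. Eur. Math. Soc.}, 25:3633--3663, 2023.
\bibitem{Caetano} A.~M. Caetano, S.~N. Chandler-Wilde, X.~Claeys, A.~Gibbs, D.~P. Hewett and A.~Moiola. Integral equation methods for acoustic scattering by fractals. \emph{Proc. R. Soc. A}, 481:20230650, 2025.
\bibitem{CW} S.~N. Chandler-Wilde, G.~Claret, D.~P. Hewett, A.~Rozanova-Pierrat and S.~Sadeghi. Integral equation methods for scattering by multifractal obstacles. arXiv:2605.19540.
\bibitem{CC} M.~J. Colbrook and G.~Coote. Sharp computational bounds for spectral types of Schr\"odinger operators. arXiv:2609.08945.
\bibitem{CH} M.~J. Colbrook and A.~C. Hansen. The foundations of spectral computations via the solvability complexity index hierarchy. \emph{J. Eur. Math. Soc.}, 25:4639--4718, 2023.
\bibitem{DZ} S.~Dyatlov and M.~Zworski. \emph{Mathematical Theory of Scattering Resonances}. Amer. Math. Soc., 2019.
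\bibitem{Hansen} A.~C. Hansen. On the solvability complexity index, the $n$-pseudospectrum and approximations of spectra of operators. \emph{J. Amer. Math. Soc.}, 24:81--124, 2011.
\bibitem{Kechris} A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.
\bibitem{DLMF} F.~W.~J. Olver et al., editors. \emph{NIST Handbook of Mathematical Functions}. Cambridge Univ. Press, 2010.
\bibitem{Ransford} T.~Ransford. \emph{Potential Theory in the Complex Plane}. Cambridge Univ. Press, 1995.
\bibitem{RT} J.~Rauch and M.~Taylor. Potential and scattering theory on wildly perturbed domains. \emph{J. Funct. Anal.}, 18:27--59, 1975.
\bibitem{RS1} F.~R\"osler and A.~Stepanenko. Computing eigenvalues of the Laplacian on rough domains. arXiv:2104.09444.
\bibitem{RS2} F.~R\"osler and A.~Stepanenko. Computing scattering resonances of rough obstacles. arXiv:2402.00846.
\bibitem{Simon} B.~Simon. \emph{Trace Ideals and Their Applications}, 2nd ed. Amer. Math. Soc., 2005.
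\bibitem{XGS} Y.~Xi, B.~Gong and J.~Sun. Analysis of a finite element DtN method for scattering resonances of sound hard obstacles. arXiv:2404.09300.
\end{thebibliography}

\end{document}
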